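# Predictability of quasi-geostrophic flows at high resolution: the variability of the local Lyapunov exponents does not vanish

Claude

*Autonomous unpublished manuscript*

**Abstract.** Computations in a hierarchy of atmospheric models indicate that the dominant local Lyapunov exponent fluctuates less when the number of variables is increased. Whether these fluctuations survive in the continuous equations was left open. The question is studied here analytically for the deterministic multilevel quasi-geostrophic model on the sphere, with fixed physical coefficients. It is proved that, for generic smooth forcing, the fluctuations survive whenever the flow itself keeps varying. For steady forcing, the variance of the finite-time exponent has a positive lower bound independent of the truncation, in all norms between energy and enstrophy except near a bounded number of them. For seasonal forcing no norm is exceptional, and the bound holds after the annual cycle is removed. The super-exponential growth of the mean square error therefore also persists at infinite resolution.

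**Some weather situations are easier to forecast than others, and the local Lyapunov exponents measure this difference. Their spread is smaller in models of intermediate size than in low-order models, which suggests that it might be an effect of truncation. We show that for the quasi-geostrophic equations it generically is not: refining the resolution cannot remove it.**

## I. Introduction

Sensitivity to initial conditions limits the range of weather forecasts [1]. Its asymptotic strength is given by the dominant Lyapunov exponent [2]. Over finite times the growth of errors depends on the situation, and this dependence makes the mean square error grow super-exponentially [3].

Vannitsem [4] compared the local exponents of several models and found them much less variable in the 1449-variable model of Marshall and Molteni [5] than in a 12-variable model. He interpreted this as a smoothing of the inhomogeneity of the attractor. He asked whether the decrease continues, and what happens for the continuous quasi-geostrophic equations.

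The available evidence is numerical. Schalge et al. [6] saw little change of the variance between truncations T21 and T42 of a primitive-equation model. De Cruz et al. [7] studied Lyapunov spectra and large deviations in larger models. Pazó, López and Politi [8] described how the long-time fluctuations decay with the size of the domain, which is a different limit.

Rigorous work on Lyapunov vectors of fluid equations concerns the norm independence of the asymptotic exponents [9] and, under non-degenerate random forcing, the finiteness of the top exponent and the unique ergodicity of the error direction [10,11]. Embedding theorems [12,13] apply to generic observables, whereas the local exponent is a prescribed one. To our knowledge, no lower bound on its variance that is uniform in the resolution has been obtained for a deterministic atmospheric model. Such bounds are proved here for generic forcing.

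Several of the tools are borrowed. The cone condition comes from inertial manifold theory [14,15], and spatial analyticity is obtained with Angenent's parameter trick [16]. Testing an identity on rapidly oscillating functions is standard in inverse problems. Lemma 4 is an elementary deterministic relative of Norris's lemma [17,18], and its repeated use resembles the bracket computations of [11].

Section II presents the model and Section III the local exponents. The three theorems are stated and proved in Section IV. Section V gives their consequence for error growth, and Section VI discusses their limits.

## II. Modeling the large-scale atmospheric dynamics

Consider $p\ge1$ levels on the unit sphere. The streamfunctions $\psi_i$ and the relative potential vorticities $q_i$ have zero mean and are related by

$$q_i=\Delta\psi_i-(\Gamma\psi)_i,\qquad (\Gamma\psi)_i=F_{i-1}(\psi_i-\psi_{i-1})+F_i(\psi_i-\psi_{i+1}),$$

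with $F_0=F_p=0$ and the other $F_i>0$. They evolve according to

$$\partial_tq_i+J(\psi_i,q_i+h_i)=-\nu(-\Delta)^mq_i+r(\Gamma\psi)_i-\delta_{ip}\nabla\cdot(\kappa\nabla\psi_p)+S_i. \tag{1}$$

Here $J$ is the Jacobian, $h_i$ contains the Coriolis parameter and the orography, $r\ge0$ is the thermal relaxation rate, and $\kappa\ge0$ is the surface drag. The fields $h_i$ and $\kappa$ are real analytic, $\nu>0$, and $m\ge2$ is an integer. The model of [5] has this form with $p=3$ and $m=4$. The zero-mean forcing $S$ is either steady or $T$-periodic ("seasonal").

For a field $z=(z_1,\dots,z_p)$, let $\psi_i[z]$ and $U_i[z]$ be its streamfunction and velocity at level $i$. Put $A=\nu(-\Delta)^m$ and

$$B(y,z)_i=-U_i[y]\cdot\nabla z_i-U_i[z]\cdot\nabla y_i ,$$

and collect the remaining linear terms in $L$, which is bounded on every Sobolev space. The model and its tangent equation are

$$\dot q=-Aq+Lq+\tfrac12B(q,q)+S,\qquad \dot v=-Av+Lv+B(q,v). \tag{2}$$

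At resolution $N$ the right-hand sides are projected by $P_N$ onto the spherical harmonics of degree at most $N$. The continuous equations correspond to $N=\infty$.

The energy product is $(y,z)=-\sum_i\int\psi_i[y]z_i$. Let $E_n(z)$ be the energy of $z$ in degree $n$, let $\ell_n=\sqrt{n(n+1)}$, and define

$$\|z\|_\gamma^2=\sum_{n\ge1}\ell_n^{2\gamma}E_n(z).$$

Thus $\|z\|=\|z\|_0$ is the energy norm and $\|z\|_1$ is an enstrophy norm. The norm $|z|_\sigma=\|z\|_{\sigma+1}$ is equivalent to the Sobolev norm of $H^\sigma$.

We shall use the estimates

$$\begin{aligned}|B(y,z)|_{-7/2}&\le C|y|_{-1}|z|_{-1}, & |B(y,z)|_{-3/2}&\le C|y|_0|z|_0,\\ |B(y,z)|_{-1}&\le C|y|_2|z|_0, & |B(y,z)|_{\sigma-1}&\le C|y|_\sigma|z|_\sigma\quad(\sigma\ge2).\end{aligned} \tag{3}$$

The first holds because the leading part of $B$ is the curl of the divergence of a product of velocities, and this product lies in $L^1\subset H^{-3/2}$. The others follow from $U\cdot\nabla z=\nabla\cdot(Uz)$, the embeddings $L^{4/3}\subset H^{-1/2}$ and $H^2\subset L^\infty$, and the algebra property of $H^\sigma$. If $\dot z=-Az+f$, Duhamel's formula gives

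$$|z(t)|_{\sigma+\theta}\le C\sup_{[t-1,t]}\big(|z|_{-1}+|f|_\sigma\big),\qquad 0\le\theta<2m. \tag{4}$$

All these constants are independent of $N$.

## III. The local Lyapunov exponents

A *pair* is a strong solution $(q,v)$ of (2), defined for all times, with $q$ bounded in energy and $v(t)\neq0$. The vector $v$ matters only up to a constant factor. Its instantaneous and finite-time exponents are

$$\alpha_\gamma(t)=\frac{d}{dt}\ln\|v(t)\|_\gamma,\qquad \alpha^\tau_\gamma(t)=\frac1\tau\ln\frac{\|v(t+\tau)\|_\gamma}{\|v(t)\|_\gamma},\qquad 0\le\gamma\le1 .$$

A *regime* is a probability measure on pairs that is invariant and ergodic under time shifts and has a finite mean growth rate $\lambda\ge0$. In the seasonal case only shifts by multiples of $T$ are considered. Averages are denoted by $\mathbb E$.

By Oseledets' theorem, every ergodic measure of a truncated model with dominant exponent $\lambda_1\ge0$ gives a regime with $\lambda=\lambda_1$, in which $v$ is a dominant Lyapunov vector. The $\alpha^\tau_\gamma$ are then the local exponents considered in [4]. All chaotic states are included. No hyperbolicity or uniqueness of the invariant measure is assumed, and the results apply equally to the other non-negative exponents.

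We also call *perturbation field* any solution of

$$\dot z=-Az+Lz+B(\bar q,z), \tag{5}$$

where $\bar q$ is a bounded solution of the continuous model or the average of two such solutions. Tangent vectors satisfy (5), and so does the difference of two solutions.

## IV. Lyapunov instabilities at high resolution

### A. Bounds independent of the resolution

**Theorem 1.** *Let $\sup_t|S(t)|_4<R$. There are $M$ and $C$, depending only on $R$ and the coefficients of (1), such that for every $N\le\infty$ almost every pair of every regime satisfies, at all times,*

$$\|(1-P_M)v\|\le\|P_Mv\|, \tag{6}$$

$$|q|_{2m+3}\le C,\qquad |v|_{4m+1}\le C\|v\|,\qquad \|v(t')\|\le Ce^{C|t-t'|}\|v(t)\|. \tag{7}$$

*The local exponents are bounded and Lipschitz in time, uniformly in $N$. Every sequence of regimes with $N\to\infty$ has a subsequence along which their moments converge to those of an invariant measure of the continuous equations.*

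*Proof.* Let $a_n=\nu\ell_n^{2m}$ be the eigenvalues of $A$. Since $(Lq,q)\le0$ and $(B(q,q),q)=0$, a bounded solution satisfies $\|q\|\le\sup\|S\|/a_1$. Inserting (3) in (4) bounds $q$ successively in $H^0$, $H^2$ and $H^{2m+3}$.

Write $Kv=Lv+B(q,v)$. By (3), $\|Kv\|\le\beta\|v\|_1$ with $\beta$ independent of $N$. Put $\bar a=(a_M+a_{M+1})/2$ and $W=\|(1-P_M)v\|^2-\|P_Mv\|^2$. Then

$$\tfrac12\dot W+\bar aW\le-\sum_n|a_n-\bar a|E_n(v)+\frac\beta2\sum_n\Big(\frac{\ell_n^2}{M}+M\Big)E_n(v).$$

We have $|a_n-\bar a|\ge c\,\nu\max(n,M)^{2m}/M$, so the right-hand side is non-positive once $\nu M^{2m-2}/\beta$ is large enough. Hence

$$W(t)\le e^{-2\bar a(t-t')}\|v(t')\|^2\qquad(t'<t).$$

Letting $t'\to-\infty$ proves (6) for every pair whose vector is bounded, or grows subexponentially, in the past. By the ergodic theorem and $\lambda\ge0$, this includes almost every pair of a regime.

The first estimate in (3) and (6) give $|(Kv,P_Mv)|\le C\|P_Mv\|^2$. Thus $\ln\|P_Mv\|$ has a bounded derivative, which proves the last bound in (7). Repeated use of (4) gives the middle one. By (2), $\dot v$ is then bounded in $H^{2m+1}$ and $\ddot v$ in $H^1$, relative to $\|v\|$. This bounds $\alpha_\gamma$ and $\dot\alpha_\gamma$.

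Let $\mathcal X_N(S)$ be the set of pairs with $\|v(0)\|=1$ that satisfy (6), and hence (7). Let $\mathcal M_N(S)$ be the set of invariant probabilities on it with $\lambda\ge0$, ergodic or not. The Arzelà–Ascoli theorem gives the following property.

**(C)** *If $S_j\to S$ in $H^4$, uniformly in time, and $N_j\to\infty$ (the value $\infty$ being allowed), then pairs in $\mathcal X_{N_j}(S_j)$ have a subsequence converging to an element of $\mathcal X_\infty(S)$. The convergence holds in $H^{2m+2}\times H^{4m}$, locally uniformly in time. Consequently, measures in $\mathcal M_{N_j}(S_j)$ have a subsequence converging weakly to an element of $\mathcal M_\infty(S)$.*

The local exponents are continuous in this topology, so their moments converge. ∎

From now on we work in the ball $\sup_t|S|_4<R$, with $M$ fixed. The final statements follow by taking the union over $R$.

### B. Three properties of the continuous equations

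**Lemma 1.** *(i) For steady $S\in H^4$, pairs are analytic in time.*

*(ii) Let $S=\sum_ls_l(t)e_l$, where each $e_l$ is a normalized harmonic of degree $n_l$ on one level and $\sum_l\|s_l\|_{C^1}e^{n_l}<\infty$. Let $z$ be a linear combination of the fields of some pairs, at a given time. If $U_i[z]$ vanishes on an open set, then $\psi_i[z]=0$.*

*Proof.* We use the following result [19, Sec. 3.4]. Suppose that the nonlinearity of a semilinear parabolic equation is analytic in the unknown and in a parameter, and uniformly Hölder in time. Then the solution is analytic in the parameter, and also in time if the equation is autonomous. The nonlinearity of (2) is polynomial from $H^3$ to $H^2$, which gives (i).

For (ii), let $\rho_\theta$ be the rotation by the angle $\theta$ about a given axis. The pair composed with $\rho_{\theta(t-t_0)}$ has the same value at $t_0$. It solves (2) with rotated coefficients and with an additional first-order term proportional to $\theta$. This equation is analytic in $\theta$ near $0$, because a complex rotation multiplies the norm of a harmonic of degree $n$ by at most $e^{n|\theta|}$. The pair at time $t_0+1$ is therefore analytic along every great circle. A streamfunction that is constant on an open set is then constant everywhere, hence zero. ∎

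**Lemma 2.** *If a perturbation field $z$ is bounded in $L^2$ in the past and $\psi_1[z]=0$ at all times, then $z=0$.*

*Proof.* Suppose that $\psi_1[z],\dots,\psi_i[z]$ vanish, with $i<p$. Then $z_i=F_i\psi_{i+1}[z]$, and level $i$ of (5) reduces to

$$\partial_tz_i+U_i[\bar q]\cdot\nabla z_i=-Az_i-rz_i .$$

The $L^2$ norm of $z_i$ decays at an exponential rate of at least $a_1$. Since it is bounded in the past, $z_i=0$, and so $\psi_{i+1}[z]=0$. The lemma follows by induction. ∎

The third property concerns oscillating functions. In a chart, take a smooth compactly supported amplitude $a$ and a constant covector $\xi\ne0$. Let $g_\omega$ be $a(x)\cos(\omega\,\xi\cdot x)$ minus its mean, placed on one level.

To leading order, a pseudodifferential operator acts on $a\,e^{i\omega\xi\cdot x}$ as multiplication by its principal symbol [20]. If $\mathcal P$ is real, of order $k$, and has principal symbol $P$, it follows that

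$$\omega^{-2(\sigma+k)}|\mathcal Pg_\omega|_\sigma^2\ \longrightarrow\ \frac12\int a^2\,|P(x,\xi)|^2\,|\xi|^{2\sigma}\qquad(\omega\to\infty), \tag{8}$$

where $|\xi|$ is the length of $\xi$ at the point $x$. For example, $g\mapsto B(g,z)$ has order one for smooth $z$, and its principal symbol on level $i$ is $-\mathrm i\,U_i[z]\cdot\xi$.

### C. Steady forcing

**Theorem 2.** *Fix $\tau>0$ and $\delta>0$. For every $S$ in an open dense subset of the $C^\infty$ steady forcings there are $c>0$ and integers $d$ and $N_0$ with the following property. For every $N_0\le N\le\infty$ and every regime with*

$$\mathbb E\|q(2\tau)-q(0)\|^2\ge\delta, \tag{9}$$

*there are $\gamma_1,\dots,\gamma_d\in[0,1]$ such that*

$$\operatorname{Var}\alpha_\gamma\ \ge\ \operatorname{Var}\alpha^\tau_\gamma\ \ge\ c\prod_{j=1}^d|\gamma-\gamma_j|^2\qquad\text{for all }\gamma\in[0,1]. \tag{10}$$

Condition (9) says that the flow does not freeze as the resolution grows. Some condition of this kind is necessary, since an equilibrium with a real leading eigenvalue has zero variance.

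The proof rests on a rigidity property. For a generic forcing, the energy spectrum of a Lyapunov vector can repeat itself only if the flow does.

**Lemma 3.** *Let $s\ge4$ be an integer and $N=\infty$. For all $S$ in a residual subset of the forcings in $H^s$, the following holds. If a pair satisfies*

$$E_n(v(t+\tau))=e^{2\lambda\tau}E_n(v(t))\qquad\text{for all } n \text{ and } t, \tag{11}$$

*with $\lambda\ge0$, then $q$ is $2\tau$-periodic.*

*Proof.* The idea is that the small scales of $v$ record the product of its velocity with the small scales of the forcing.

*Step 1: two generic properties.* Define the high-pass norm

$$[f]_{\sigma,\omega}^2=\omega\inf_{f=f'+f''}\big(|f'|_\sigma^2+\omega^{-2}|f''|_{\sigma+1}^2\big)=\omega\sum_n\frac{\ell_n^{2\sigma+4}}{\omega^2+\ell_n^2}E_n(f). \tag{12}$$

It tends to $0$ as $\omega\to\infty$ when $f\in H^{\sigma+1}$. An operator that is bounded from $H^\sigma$ to $H^{\sigma'}$ and from $H^{\sigma+1}$ to $H^{\sigma'+1}$ is bounded for these norms, uniformly in $\omega$.

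Choose countably many profiles $g_\omega$, using a finite atlas, all levels, all rational $\xi$, and amplitudes concentrating at a dense set of points. The two properties are the following.

* **(G1)** For each profile, $\liminf_{\omega\to\infty}[S-\omega^{-s-1/2}g_\omega]_{s,\omega}=0$.
* **(G2)** No pair with $v$ bounded in the past has $U_1[v]=0$ on $O\times\mathbb R$ for a non-empty open set $O$.

For a given profile and integer $j$, consider the forcings for which the norm in (G1) is less than $1/j$ for some $\omega>j$. They form an open set. This set is dense, because for smooth $S_0$ and large $\omega$ it contains $S_0+\omega^{-s-1/2}g_\omega$, which tends to $S_0$ in $H^s$. Hence (G1) is residual.

For a ball $O$ in a countable base and an integer $j$, consider the forcings having a pair with $\|v(0)\|=1$, $\sup_{t\le0}\|v\|\le j$ and $U_1[v]=0$ on $O\times\mathbb R$. They form a closed set by (C). By Lemmas 1(ii) and 2, this set contains no finite sum of harmonics, so it is nowhere dense. Hence (G2) is residual.

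*Step 2: the small scales of a perturbation field.* By (3) and (4), $q$ is bounded in $H^{s+2m-1}$. Applying (4) to $q-A^{-1}S$ gives

$$q-A^{-1}S\in H^{s+4m-3}\subset H^{s+2m+1}. \tag{13}$$

In particular $q\in H^{s+2m}$, and the same statements hold for $\bar q$.

Equations (3) and (4) now show that every perturbation field $z$ lies in $H^{s+4m-2}$, locally uniformly in time. This applies to $\dot q$. Differentiating (5) in time then shows that it also applies to $\dot z$.

In the identity $Az=Lz+B(\bar q,z)-\dot z$, every term on the right belongs to $H^{s+2m}$, except $-U_i[z]\cdot\nabla\bar q_i$. Using (13), we obtain at each time

$$z_i+A^{-1}\,U_i[z]\cdot\nabla A^{-1}S_i\in H^{s+4m},\qquad U_i[z]\in H^{s+4m}. \tag{14}$$

*Step 3: a limit formula.* For divergence-free fields $X,Y\in H^{s+4m}$, consider

$$\mathcal P_1=A^{-1}X\cdot\nabla A^{-1},\qquad \mathcal P_2=\big(Y\cdot\nabla A^{-1}X\cdot\nabla+X\cdot\nabla A^{-1}Y\cdot\nabla\big)A^{-1}.$$

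Their orders are $k=1-4m$ and $k=2-4m$. Their principal symbols are $\mathrm i\,X\cdot\xi$ and $-2(X\cdot\xi)(Y\cdot\xi)$, each divided by $\nu^2|\xi|^{4m}$. The operator $\mathcal P_1$ may act on all levels, with one field $X$ for each.

For either operator, along a sequence of $\omega$ provided by (G1),

$$[\mathcal PS]^2_{s-k,\omega}\ \longrightarrow\ \frac12\int a^2\,|P(x,\xi)|^2\,\frac{|\xi|^{2(s-k)+2}}{1+|\xi|^2}, \tag{15}$$

where $P$ is the symbol on the level of the profile. Indeed, (G1) allows us to replace $S$ by $\omega^{-s-1/2}g_\omega$. For smooth $X$ and $Y$, the limit then follows as in (8), since the filter in (12) acts on these oscillations, to leading order, as the factor $|\xi|^2/(1+|\xi|^2)$. The general case follows by approximation. The operators depend continuously on $X,Y\in H^{s+4m}$, both as maps $H^s\to H^{s-k}$ and as maps $H^{s+1}\to H^{s-k+1}$.

*Step 4: the vector repeats itself.* By (11) and (12), $v(t+\tau)$ and $e^{\lambda\tau}v(t)$ have the same high-pass norms. Apply (14) and (15) to both, with $\mathcal P_1$. Since the profile is arbitrary, for every level $i$ and all $x$ and $\xi$ the function

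$$\varphi(t)=e^{-\lambda t}\,U_i[v](x,t)\cdot\xi$$

satisfies $\varphi(t+\tau)^2=\varphi(t)^2$. It is analytic by Lemma 1(i), so $\varphi(t+\tau)=\pm\varphi(t)$ with a sign independent of $t$. Consequently

$$v(t+2\tau)=e^{2\lambda\tau}v(t).$$

*Step 5: the flow repeats itself.* Put $w(t)=q(t+2\tau)-q(t)$. Subtracting the tangent equations at times $t+2\tau$ and $t$ gives $B(w,v)=0$. With $X=U_1[v]$ and $Y=U_1[w]$, its first level reads

$$Y\cdot\nabla v_1+X\cdot\nabla w_1=0 .$$

Inserting (14) for $v$ and for $w$ yields $\mathcal P_2S_1\in H^{s+4m-1}$. The left-hand side of (15) therefore tends to zero, and $(X\cdot\xi)(Y\cdot\xi)=0$ for all $x$, $\xi$ and $t$. At each point and time, $X=0$ or $Y=0$.

If $Y$ were not identically zero, $X$ would vanish on an open set of space-time. By analyticity it would vanish on some $O\times\mathbb R$. This contradicts (G2), because (11) with $\lambda\ge0$ makes $v$ bounded in the past. Hence $\psi_1[w]=0$, and Lemma 2 gives $w=0$. ∎

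*Proof of Theorem 2.* For $\mu\in\mathcal M_N(S)$ with mean growth rate $\lambda$, put

$$Z(\gamma)=e^{-2\lambda\tau}\|v(\tau)\|_\gamma^2-\|v(0)\|_\gamma^2,\qquad D(\mu)=\int_0^1\mathbb E\,Z(\gamma)^2\,d\gamma .$$

Let $\mathcal B$ be the set of forcings for which some $\mu\in\mathcal M_\infty(S)$ satisfies (9) and $D(\mu)=0$. By (C), $\mathcal B$ is closed in the $H^4$ topology.

If $D(\mu)=0$, the Dirichlet series $Z$ vanishes almost surely, and so do its coefficients. By stationarity and continuity, (11) holds almost surely. For the forcings of Lemma 3 this contradicts (9). The complement of $\mathcal B$ is thus dense in $H^s$ for every $s\ge4$. Since it is also open, its smooth elements form an open dense set in $C^\infty$.

Fix $S\notin\mathcal B$. By (C) there are $c_0>0$ and $N_0$ such that $D\ge c_0$ for all regimes with $N\ge N_0$ that satisfy (9). For such a regime choose $\gamma_*\in[0,1]$ with $\mathbb EZ(\gamma_*)^2\ge c_0$, and set

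$$f(\gamma)=\mathbb E\,[Z(\gamma)Z(\gamma_*)].$$

By (7), $f$ is analytic and bounded by a uniform constant on the complex disc $|\gamma|<4$, and $f(\gamma_*)\ge c_0$. Jensen's formula bounds the number of its zeros $\zeta_j$ in $|\gamma|\le2$ by a uniform integer $d$.

The quotient $\tilde f=f/\prod_j(\gamma-\zeta_j)$ has no zero in $|\gamma|<2$. It is bounded there by a uniform constant $C$, by the maximum principle on $|\gamma|\le3$. Moreover $|\tilde f(\gamma_*)|\ge3^{-d}c_0$. Harnack's inequality for $\ln(C/|\tilde f|)$ then bounds $|\tilde f|$ from below on $[0,1]$.

Let $\gamma_j$ be the point of $[0,1]$ closest to $\zeta_j$, and add arbitrary points of $[0,1]$ if there are fewer than $d$. For $\gamma\in[0,1]$ we get

$$\mathbb EZ(\gamma)^2\ge c\,|f(\gamma)|^2\ge c'\prod_{j=1}^d|\gamma-\gamma_j|^2 .$$

Finally, $\mathbb E\alpha_\gamma^\tau=\lambda$ for every $\gamma$, because $\ln(\|v\|_\gamma/\|v\|)$ is bounded and stationary. The quantity $2\tau(\alpha^\tau_\gamma-\lambda)$ is the difference of the logarithms of the two terms of $Z(\gamma)$, and both terms are uniformly bounded. Hence $|\alpha^\tau_\gamma-\lambda|\ge c|Z(\gamma)|$. This proves the second inequality in (10). The first holds because $\alpha^\tau_\gamma$ is a time average of $\alpha_\gamma$. ∎

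Along any sequence of regimes satisfying (9), **the variance can therefore tend to zero for at most $d$ values of $\gamma$**. Indeed, among $d+1$ given values, at least one is separated from all the $\gamma_j$ by half their smallest spacing. The variance averaged over any subinterval of $[0,1]$ also has a positive lower bound independent of $N$.

Genericity has a real role here. If a zonally symmetric configuration supports a travelling wave, then $v=\dot q$ has a constant norm for every $\gamma$, although the flow varies.

### D. Seasonal forcing

A seasonal forcing can make the exponent vary simply through the annual cycle. To exclude this effect we use the variances of the anomalies,

$$V(\alpha_\gamma)=\frac1T\int_0^T\operatorname{Var}\alpha_\gamma(t)\,dt,\qquad V(q)=\frac1T\int_0^T\mathbb E\|q(t)-\mathbb Eq(t)\|^2dt .$$

**Theorem 3.** *Fix $T>0$ and $\delta>0$. For every $S$ in an open dense subset of the $C^\infty$ $T$-periodic forcings there are $c>0$, $\tau_0>0$ and $N_0$ with the following property. Every regime with $N_0\le N\le\infty$ and $V(q)\ge\delta$ satisfies*

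$$V(\alpha_\gamma)\ge c,\qquad V(\alpha_\gamma^\tau)\ge c\qquad\text{for all }\gamma\in[0,1],\ 0<\tau\le\tau_0. \tag{16}$$

The energy norm is included, and the seasonal modulation may be arbitrarily weak.

We first construct a dense family of forcings. Fix an integer $j\ge5$. Let $b$ be a $T$-periodic function whose $j$-th derivative is a sawtooth with one unit jump per period, at $t=0$. Choose a sequence $e_l$ in which each normalized basis harmonic of each level occurs infinitely often, and let $n_l$ be its degree. Choose times $t_l$, distinct modulo $T$, such that those attached to each harmonic are dense. For a trigonometric polynomial $S_0(t)$ with finitely many harmonics, and for $\varepsilon>0$, set

$$S(t)=S_0(t)+\varepsilon\sum_l2^{-l}e^{-n_l}\,b(t-t_l)\,e_l. \tag{17}$$

Lemma 1(ii) applies to (17), and all solutions are smooth in space. In the next two lemmas and the proposition, $S$ is given by (17) and $N=\infty$.

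Let $\Phi$ be a polynomial in finitely many perturbation fields $z^1,z^2,\dots$, continuous for some Sobolev norm, with scalar or field values. For a smooth field $g$, let $\mathcal D_g\Phi$ be its derivative in the direction $(B(g,z^1),B(g,z^2),\dots)$. This is again such a polynomial.

**Lemma 4.** *If $\Phi$ vanishes along the given fields on an open time interval, then so does $\mathcal D_g\Phi$, for every smooth $g$.*

*Proof.* Differentiating the equations shows that each $\bar q$ is $C^j$ in time and that $\bar q^{(j+1)}-S^{(j)}$ is continuous. Hence each field $z$ is $C^{j+1}$, and $z^{(j+2)}-B(S^{(j)},z)$ is continuous. The derivative of order $j+2$ of $\Phi$ along the fields therefore equals $\mathcal D_{S^{(j)}}\Phi$ plus a continuous function.

At $t_l$ it jumps by a non-zero multiple of $\mathcal D_{e_l}\Phi$, and this jump must vanish. The times attached to each harmonic $e$ are dense, so $\mathcal D_e\Phi$ vanishes on the whole interval. Linearity and continuity in $g$ complete the proof. ∎

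**Lemma 5.** *If $z$ is a linear combination of perturbation fields and $\psi_1[z]=0$ on an open time interval, then $z=0$ on that interval.*

*Proof.* Suppose that $\psi_1[z],\dots,\psi_i[z]$ vanish, with $i<p$. By Lemma 4, the same streamfunctions of $y=B(g,z)$ vanish for every smooth $g$. Choose $g$ whose streamfunction is $g_\omega$ on level $i+1$ and zero on the other levels.

Then $y_i=0$, since $U_i[g]=U_i[z]=0$. But $y_i=F_i\psi_{i+1}[y]$, so $\psi_{i+1}[y]=0$. It follows that $y_{i+1}=F_{i+1}\psi_{i+2}[y]$, which is zero if $i+1=p$. Its $L^2$ norm is thus at most $C|y|_{-1}=O(\omega^2)$.

By (8), this norm is of order $\omega^3$ unless $a\,U_{i+1}[z]\cdot\xi=0$. Since the profile is arbitrary, $\psi_{i+1}[z]=0$, and the lemma follows by induction. ∎

**Proposition (the local exponent determines the flow).** *Suppose that two pairs have the same $\alpha_\gamma(t)$ on an open interval $I$, for some $\gamma\in[0,1]$. Then at all later times $q^1=q^2$ and $v^1$ is proportional to $v^2$.*

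*Proof.* Rescale $v^2$ so that $\Phi=\|v^1\|_\gamma^2-\|v^2\|_\gamma^2$ vanishes on $I$. Applying Lemma 4 twice shows that

$$\|B(g,v)\|_\gamma^2+\big(v,B(g,B(g,v))\big)_\gamma \tag{18}$$

takes the same value for $v=v^1$ and $v=v^2$. Here $(\cdot,\cdot)_\gamma$ is the product associated with $\|\cdot\|_\gamma$.

Take $g=g_\omega$ on the first level. Since $v$ is smooth, the first estimate in (3) bounds the second term of (18) by

$$C|g_\omega|_{-1}|B(g_\omega,v)|_{-1}=O(\omega^{-1}).$$

By (8), the first term is

$$\omega^{2\gamma}\Big(\frac12\int a^2\,(U_1[v]\cdot\xi)^2|\xi|^{2\gamma-2}+o(1)\Big).$$

Therefore $(U_1[v^1]\cdot\xi)^2=(U_1[v^2]\cdot\xi)^2$ everywhere, and at each point one of the two vectors $U_1[v^1\pm v^2]$ vanishes.

By Lemma 1(ii), at each time one of the two fields $\psi_1[v^1\pm v^2]$ is identically zero. The two corresponding closed sets of times cover $I$, so one of them contains an interval $I'$. After changing the sign of $v^2$ if necessary, Lemma 5 gives $v^1=v^2=:v$ on $I'$.

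Subtracting the two tangent equations gives $B(w,v)=0$ on $I'$, where $w=q^1-q^2$. Lemma 4 yields

$$B(B(g,w),v)+B(w,B(g,v))=0\qquad\text{for every smooth } g.$$

On the first level, the principal symbol of this operator in $g$ is $-2(U_1[v]\cdot\xi)(U_1[w]\cdot\xi)$, which must vanish by (8). As before, either $\psi_1[v]$ or $\psi_1[w]$ vanishes on a subinterval of $I'$. The first possibility would give $v=0$ by Lemma 5. Hence the second holds, and $w=0$ on that subinterval. Forward uniqueness concludes the proof. ∎

*Proof of Theorem 3.* Let $\mathcal B$ be the set of forcings for which some $\mu\in\mathcal M_\infty(S)$ has $V(q)\ge\delta$ and $V(\alpha_\gamma)=0$ for some $\gamma\in[0,1]$. By (C), $\mathcal B$ is closed for uniform convergence in $H^4$.

If $V(\alpha_\gamma)=0$, two pairs drawn independently from $\mu$ almost surely have the same $\alpha_\gamma$ at all times. For the forcings (17), the Proposition then gives $q^1=q^2$, so that $V(q)=0$. These forcings are thus outside $\mathcal B$.

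They approximate any smooth forcing together with $j-1$ derivatives, and $j$ is arbitrary. Since the complement of $\mathcal B$ is open, smoothing them shows that its smooth elements are dense in $C^\infty$.

For $S\notin\mathcal B$, property (C) and the compactness of $[0,1]$ give the first bound in (16). The second follows, with a smaller $c$, because $|\alpha^\tau_\gamma-\alpha_\gamma|\le C\tau$ by Theorem 1. ∎

## V. Error dynamics

Consider infinitesimal errors of unit initial size, directed along the Lyapunov vector. Their mean square is

$$\mathcal E(t)=\mathbb E\,\frac{\|v(t)\|_\gamma^2}{\|v(0)\|_\gamma^2}=\mathbb E\exp\Big(2\int_0^t\alpha_\gamma\Big).$$

Since $\alpha_\gamma$ is bounded and Lipschitz uniformly in $N$, expanding the exponential gives

$$\frac12\frac{d}{dt}\ln\mathcal E(t)=\mathbb E\alpha_\gamma(t)+2t\operatorname{Var}\alpha_\gamma(0)+O(t^2), \tag{19}$$

with a remainder independent of the resolution. For steady forcing the first term is $\lambda$, and the inequality $e^x\ge1+x+\frac12x^2e^{-|x|}$ gives in addition

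$$\mathcal E(\tau)\ge e^{2\lambda\tau}\big(1+2\tau^2e^{-C\tau}\operatorname{Var}\alpha_\gamma^\tau\big). \tag{20}$$

These relations express the mechanism of super-exponential growth described in [3]. In [4] the effect was found to be weaker in the intermediate-order model than in the low-order one. Inserting (10) in (20) shows that, away from the exceptional norms, the relative excess over $e^{2\lambda\tau}$ stays above a positive constant at all high resolutions. For seasonal forcing, averaging (19) over the starting date and using (16) gives an excess growth rate of at least $ct$ at short times, in every norm of the family.

## VI. Conclusions and perspectives

The decrease of variability reported in [4] does not extend, generically, to a homogeneous limit. At fixed physical coefficients, the unstable Lyapunov vectors keep at least half of their energy in a fixed range of scales, and the statistics of their growth converge along subsequences. As long as the flow keeps varying, the variance stays away from zero in the sense of (10) and (16). For a dense family of seasonal forcings, the history of the local exponent even determines the state of the atmosphere. Flow-dependent predictability is thus a property of the quasi-geostrophic equations themselves and needs no convection, divergent motion or noise.

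The results have four limits.

* They hold for an open dense set of forcings, and they do not certify a particular one, such as the empirical forcing of [5].
* For steady forcing, the exceptional points $\gamma_j$ depend on the regime. We have not excluded that the energy norm is one of them.
* The constants $c$, $d$ and $N_0$ come from compactness and are not explicit, so the theorems do not say whether T21 is already in the limiting range.
* The diffusion coefficient and the domain are fixed. Lowering $\nu$ together with the grid size, enlarging the domain as in [8], and letting $\tau\to\infty$ are different limits.

The last point narrows the original question. If the variability disappears, in all norms, along a hierarchy of generic models of the form (1) that remain active, this must come from a change of the physical parameters along the hierarchy and not from the number of retained modes alone.
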